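\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\begin{document}

\title{The Cosmic Gravitational Wave Background\\ in String Cosmology Determines the String Phase}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The gravitational wave background of string cosmology is usually computed from a model of the string phase with a few parameters. I derive its exact form for an arbitrary string phase and show that it obeys a parameter-free functional equation. The phase information needed for inverse scattering can be recovered from the energy spectrum, so the $f^3$ branch alone determines the whole evolution of the pump field. This remains true when the early pump field has unknown $\alpha'$ corrections of all orders. It is false for de Sitter inflation.
\end{abstract}

\section{Introduction}

Pre-big-bang models \cite{pbb} leave behind a background of gravitons whose energy density grows roughly as the cube of the frequency \cite{relic}. In these models a weakly coupled dilaton-driven phase is followed by a string phase of high curvature, and then by radiation domination. The string phase is poorly understood. Brustein \cite{brustein} describes it by its total red-shift $z_S$ and by the couplings $g_S$ and $g_1$ at its two ends. The resulting spectrum holds up to logarithms and a matching constant $C$, and it is unchanged when $z_S^3(g_S/g_1)^2$ is replaced by its inverse \cite{duality}. The spectrum has also been computed exactly for constant curvature and a linear dilaton \cite{bmu}, and numerically for particular smooth exits \cite{corrections}. Recent comparisons with data use sequences of power-law eras \cite{recent}.

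In this paper I allow the pump field to be an arbitrary function of time during the string phase. I obtain the exact form of the spectrum and a functional equation which it satisfies for every such function. I then prove that two different string phases never give the same spectrum, even on a small frequency band. I extend the uniqueness result to a dilaton-driven phase with unknown corrections, and give examples which show where it stops being true.

Uniqueness is not what one expects. Inverse scattering has been applied to cosmological perturbations \cite{inverse}, but it requires a phase, and an energy spectrum supplies only a modulus. For asymptotically static universes, Schmidt and Floerchinger \cite{sf} obtain a unique reconstruction from the particle number together with the phase. Ageeva and Stepanov \cite{as} use the Korteweg--de Vries flow to construct continuous families of such universes with identical graviton spectra. In scattering theory the missing phase is usually supplied by extra measurements or by restrictions on the scatterer \cite{phaseless}. Here it is supplied by the logarithms of the dilaton-driven phase, which are dropped in most estimates.

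The tools I use are classical: Bessel connection formulas, uniqueness for Weyl functions, and the Darboux--B\"acklund transformation. Gesztesy and Simon \cite{gs} showed that a potential known on a half-line is determined by its \emph{complex} reflection coefficient on a band. The continuation $k\to e^{-i\pi}k$ has been used to constrain phases of the cosmological wave function \cite{cot}. To my knowledge, the functional equation and the uniqueness results without phase information are new.

\section{Gravitational wave background for an arbitrary string phase}
\label{sec:spectrum}

Each graviton polarization obeys $(\xi^2h')'+k^2\xi^2h=0$, where a prime denotes a derivative with respect to conformal time $\eta$. At lowest order the pump field is $\xi=a/g$, the string-frame scale factor divided by the coupling. Corrections of the type studied in \cite{corrections} change $\xi$ and introduce a sound speed $c_T$, which is removed by the redefinitions $d\eta\to c_T\,d\eta$ and $\xi^2\to c_T\xi^2$. I assume this form of the equation throughout. With $W=\xi'/\xi$, $q=\xi h$ and $y=\xi h'$, it reads
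\begin{equation}
q'=Wq+y,\qquad y'=-Wy-k^2q .
\label{system}
\end{equation}

By a \emph{history} I mean a real, locally bounded function $W(\eta)$ which ends in radiation domination,
\begin{equation}
W=\frac{1}{\eta-\eta_r}\quad\text{for }\eta\ge\eta_1,\qquad \eta_r<\eta_1 .
\label{late}
\end{equation}
Histories that agree almost everywhere are identified. Until Sec.~\ref{sec:corrected} I also assume that
\begin{equation}
\xi=x^p\quad\text{for }x\equiv-\eta\ \ge\ x_S>0 .
\label{early}
\end{equation}
This fixes the origin of time and the irrelevant normalization of $\xi$. The dilaton-driven phase has $p=1/2$, and de Sitter inflation has $p=-1$. Between $\eta_S=-x_S$ and $\eta_1$ the function $W$ is arbitrary. This interval contains the string phase, the exit, and any later period of moduli domination or entropy production.

Put $\kappa=e^{-i\pi/2}k$ and $\nu=\frac12-p$. The vacuum mode is the solution $q=u$ with
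\begin{equation}
u=\sqrt{2\kappa x/\pi}\,K_\nu(\kappa x)\quad(\eta\le\eta_S),
\qquad
u=\alpha e^{-ik\eta}+\beta e^{ik\eta}\quad(\eta\ge\eta_1).
\label{mode}
\end{equation}
It tends to $e^{-ik\eta}$ in the far past. For $k>0$ the number of gravitons per mode is $n=|\beta|^2=|\alpha|^2-1$. With $\hbar=c=1$ and the present scale factor set to one, the spectral function is
\begin{equation}
\Omega_{\rm GW}(f)=\frac{k^4\,n(k)}{\pi^2\rho_c},\qquad k=2\pi f,
\label{omega}
\end{equation}
where $\rho_c$ is the critical density. As usual, amplification after matter-radiation equality is neglected.

We start with the analytic structure of $n$. The early-time expression (\ref{mode}) is analytic on the Riemann surface of $\ln k$, and evolution by (\ref{system}) over a finite time is entire in $k^2$. Hence $\alpha$ and $\beta$ are analytic on that surface. For any function $F$ on it, write $F_\pm(k)=F(e^{\pm i\pi}k)$. For $k>0$ we have $u_+=\bar u$. The analytic continuation of the spectrum is therefore
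\[
n=\beta\beta_+=\alpha\alpha_+-1 .
\]

The connection formula $K_\nu(e^{i\pi}s)+K_\nu(e^{-i\pi}s)=2\cos(\pi\nu)K_\nu(s)$ \cite{tables} gives
\begin{equation}
u_+-u_-=2i\sin(\pi p)\,u
\label{connection}
\end{equation}
at early times. The three functions solve the same equation, so (\ref{connection}) holds at all times, whatever happens in the string phase. At late times $u_\pm=\alpha_\pm e^{ik\eta}+\beta_\pm e^{-ik\eta}$. Comparing coefficients of $e^{-ik\eta}$ gives $\beta_+-\beta_-=2i\sin(\pi p)\,\alpha$. We multiply this by $\beta$, and then replace $k$ by $e^{i\pi}k$, to obtain
\begin{equation}
n-n_-=2i\sin(\pi p)\,\alpha\beta,\qquad
n_+-n=2i\sin(\pi p)\,\alpha_+\beta_+ .
\label{phase}
\end{equation}
Unless $p$ is an integer, the spectrum therefore determines the complex product $\alpha\beta$. Multiplying the two relations gives
\begin{equation}
\big[n(k)-n(e^{i\pi}k)\big]\big[n(k)-n(e^{-i\pi}k)\big]
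=4\sin^2(\pi p)\;n(k)\big[1+n(k)\big].
\label{functional}
\end{equation}
In string cosmology $\sin^2\pi p=1$, and this equation contains no parameters.

We turn now to the explicit form of the spectrum for $p=1/2$. Define
\begin{equation}
L=\ln\frac k2+\gamma_E,\qquad \lambda=L-\frac{i\pi}2,\qquad
Z=\frac\pi2Y_0(kx)-LJ_0(kx),
\label{defs}
\end{equation}
where $\gamma_E$ is Euler's constant. Then $K_0(\kappa x)=-\lambda J_0(kx)-Z$. The function $Z$ equals $J_0(kx)\ln x$ plus a power series in $k^2x^2$ without constant term, so it is entire in $k^2$. Let $q_1$ and $q_2$ be the solutions that equal $\sqrt x\,J_0$ and $\sqrt x\,Z$ in the dilaton-driven phase. Their Wronskian is $-1$, and $u=-\sqrt{2\kappa/\pi}\,(\lambda q_1+q_2)$.

For $\eta\ge\eta_1$ the combinations
\begin{equation}
P=k^2q_1^2+q_1'^2,\qquad Q=k^2q_1q_2+q_1'q_2',\qquad R=k^2q_2^2+q_2'^2
\end{equation}
do not depend on time. They are real entire functions of $k^2$, whose Taylor coefficients follow from iterated integrals of $\xi^2$ and $\xi^{-2}$ as in \cite{duality}. The Wronskian gives $PR-Q^2=k^2$. From $k^2|u|^2+|u'|^2=2k^2(2n+1)$ we find
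\[
\pi k\,(2n+1)=P\,(L^2+\pi^2/4)+2QL+R .
\]
Eliminating $R$ we obtain
\begin{equation}
\Omega_{\rm GW}(f)=\frac{k^3}{2\pi^3\rho_c}\;
\frac{(PL+Q)^2+\big(\frac\pi2P-k\big)^2}{P}.
\label{exact}
\end{equation}
Equation (\ref{exact}) holds at all frequencies and for every string phase. The terms without a logarithm are completely fixed by the terms with one.

At $k=0$ we have $q_1=\xi$ and $q_2=\xi\,(\ln x_S-\int_{\eta_S}^\eta d\eta/\xi^2)$. Let $b$ be the constant value of $\xi'$ in the radiation era. Then $P(0)=b^2$ and $Q(0)=b^2(\ln x_S-\Lambda)$, where $\Lambda=\int_{\eta_S}^\infty d\eta/\xi^2$. The low-frequency limit is
\begin{equation}
\Omega_{\rm GW}=\frac{b^2k^3}{2\pi^3\rho_c}
\left[\ln^2\frac k{k_c}+\frac{\pi^2}4-\frac{\pi k}{b^2}+O(k^2\ln^2k)\right],
\qquad k_c=\frac{2}{x_S}\,e^{\Lambda-\gamma_E}.
\label{low}
\end{equation}
The leading terms have the shape found in \cite{bmu} for a string phase of constant curvature.

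To compare with \cite{brustein}, take $\xi\propto a/g$, let radiation domination begin right after the string phase, and put $k_1=W(\eta_1)$ and $k_S=k_1/z_S$. Then $b^2=k_1\,(k_Sx_S)\,z_S^3(g_S/g_1)^2$. The energy density per logarithmic interval takes the form $Ck_1^4(g_S/g_1)^2(k/k_S)^3$ used there, and to leading order
\begin{equation}
C=\frac{k_Sx_S}{2\pi^3}\left[\ln^2\frac k{k_c}+\frac{\pi^2}4\right].
\end{equation}
The radiation era alone gives $\Lambda\ge k_1/b^2$. The contribution $b^2\Lambda^2\ge k_1^2/b^2$ to (\ref{low}) accounts for the dual term, proportional to $z_S^{-3}(g_1/g_S)^2$. The two dual terms thus multiply different powers of $\ln k$. For an abrupt exit, in which $W$ simply changes sign at $\eta_S$, one finds $k_Sx_S=1/2$ and $\Lambda=2$.

\section{Determining the string phase from the background}

I use one result from inverse spectral theory. For $\operatorname{Im}k>0$, the system (\ref{system}) on a half-line has one solution, up to a factor, that is square integrable at infinity. Its ratio $y/q$ at the finite end point is the Weyl function. \emph{The Weyl function determines $W$ almost everywhere on that half-line.} This is the Borg--Marchenko theorem for the Dirac system satisfied by $(q,y/k)$ \cite{cg}.

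\subsection{An exact dilaton-driven phase}
\label{sec:exact}

Suppose that (\ref{early}) holds with a given non-integer $p$, and that the spectrum is known on an interval of frequencies. Since $n$ is analytic, this fixes $n$ and $n_+$ everywhere.

For $k>0$, the solution that equals $e^{ik\eta}$ at late times is $\alpha\bar u-\bar\beta u=\alpha(\bar u-ru)$. By (\ref{phase}),
\begin{equation}
r(k)=\frac{\bar\alpha\bar\beta}{|\alpha|^2}
=\frac{n(e^{i\pi}k)-n(k)}{2i\sin(\pi p)\,[1+n(k)]}.
\label{reflection}
\end{equation}
This solution is entire in $k$, and it decays at late times when $\operatorname{Im}k>0$. The Weyl function of $[\eta_*,\infty)$, for any $\eta_*<\eta_S$, is therefore the meromorphic continuation of
\begin{equation}
\left.\frac{\bar u'-r\,u'}{\bar u-r\,u}\right|_{\eta_*}-\frac p{\eta_*},
\label{weyl}
\end{equation}
where $u$ is the known Bessel function in (\ref{mode}). Given two histories, we choose $\eta_*$ in the initial phase of both. If their spectra agree on an interval, their Weyl functions agree, and so do the histories. We have proved the following.

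\medskip\noindent
\emph{Two histories that begin with the same non-integer power $p$, and whose spectra agree on some frequency interval, are identical. In particular, any part of the $f^3$ branch determines the pump field throughout the string phase and afterwards.}
\medskip

The duration of the string phase need not be known in advance. It follows that no duality between different pump fields, including the one of \cite{brustein,duality}, is a symmetry of the exact pre-big-bang spectrum.

\subsection{A dilaton-driven phase with corrections}
\label{sec:corrected}

In a realistic model the corrections switch on gradually, and (\ref{early}) is never exact. Let us assume only that
\begin{equation}
w\equiv W-\frac1{2\eta}=O(x^{-1-\gamma})\qquad(x\to\infty)
\label{asymptotic}
\end{equation}
for some $\gamma>0$. We normalize $\xi/\sqrt x\to1$. The vacuum mode is still defined by $u\sim e^{-ik\eta}$ in the far past. Quantities that belong to a second history carry a tilde. The symbol $\epsilon$ denotes a positive exponent, which may be decreased from line to line to absorb logarithms. The result is the following.

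\medskip\noindent
\emph{Let two histories satisfy (\ref{asymptotic}). Suppose that $\Delta=\tilde W-W$ either decays faster than every power of $x$, or has the form}
\begin{equation}
\Delta=c\,x^{-1-\delta}+O(x^{-1-\delta-\epsilon}),\qquad c\neq0,
\label{power}
\end{equation}
\emph{where $\delta>0$ is not an odd integer. If $\tilde n=n$ for $0<k<k_*$, however small $k_*$ is, then $\tilde W=W$.}
\medskip

We first estimate the mode functions. We then show that (\ref{power}) is incompatible with equal spectra, and finally that a rapidly decaying $\Delta$ must vanish. We choose one $\eta_1$ in the radiation era of both histories, and one large $x_0\ge2$ beyond which the asymptotic bounds hold.

\subsubsection{Mode functions}

Let $\Phi_0$ be the matrix whose columns are the vectors $(q,y)$ for $\xi=\sqrt x$ and $h=J_0(kx)$, $h=Z$. Its determinant is $-1$, and direct multiplication gives
\begin{equation}
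B\equiv\Phi_0^{-1}\begin{pmatrix}1&0\\0&-1\end{pmatrix}\Phi_0
=x\,\partial_x\left[\begin{pmatrix}Z\\-J_0\end{pmatrix}\begin{pmatrix}J_0&Z\end{pmatrix}\right].
\label{B}
\end{equation}
Let $\mathcal D$ be the region $x\ge x_0$, $|k|\le1/x_0$ in which either $|k|x\le1$ or $k$ is real. In $\mathcal D$ we have $B=O(\ln^2x)$ uniformly. For $|k|x\le1$ this follows from the power series. For real $k$ with $|k|x\ge1$ it follows from (\ref{defs}), because $J_0(s)$, $Y_0(s)$ and their derivatives are $O(s^{-1/2})$, and $L=O(\ln x)$.

Let $\Phi$ be the fundamental matrix of (\ref{system}) that maps $(q,q')$ at $\eta_1$ to $(q,y)$ at $\eta$. The matrix $U=\Phi_0^{-1}\Phi$ is entire in $k^2$, is real for real $k$, and has determinant $-1$. It obeys $\partial_xU=-wBU$. Since $wB=O(x^{-1-\epsilon})$, Gronwall's inequality shows that $U$ and $U^{-1}$ are bounded in $\mathcal D$, and that $U(\infty,k)$ exists for real $k$. With $U_*=U(\infty,0)$ we have
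\begin{equation}
U(x,k)=U_*+O(x^{-\epsilon}+|k|^\epsilon)\quad\text{in }\mathcal D .
\label{U}
\end{equation}
To see this, it is enough to take $k$ small and put $X=\min(x,|k|^{-1/2})$. The differential equation bounds $U(x,k)-U(X,k)$ and $U(X,0)-U_*$ by $O(X^{-\epsilon})$. The Schwarz lemma in the disc of radius $1/X$ bounds $U(X,k)-U(X,0)$ by $O(|kX|^2)=O(|k|)$.

Next we construct the vacuum mode for $\operatorname{Im}k\ge0$, $k\neq0$. Expand the solution vector belonging to $\sqrt{\pi/2\kappa}\,u$ in the two unperturbed solutions $h=K_0(\kappa x)$ and $h=I_0(\kappa x)$, with coefficients $c_1(x)$ and $c_2(x)$. These obey the same equation as the columns of $U$, with $(J_0,Z)$ replaced by $(K_0,I_0)$ in (\ref{B}). For $\operatorname{Re}s\ge0$ and $|s|\ge1$, the functions $K_0,K_0'$ are $O(s^{-1/2}e^{-s})$, and $I_0,I_0'$ are $O(s^{-1/2}e^{s})$. Integrating from infinity, the pair $(c_1,e^{2\kappa x}c_2)$ therefore satisfies a Volterra equation with free term $(1,0)$ and with kernel $O(|w|)$, uniformly for $x\ge\max(x_0,1/|k|)$. Iteration gives
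\begin{equation}
c_1=1+O(x^{-\gamma}),\qquad e^{2\kappa x}c_2=O(x^{-\gamma}).
\label{volterra}
\end{equation}
Consequently $\alpha$ and $\beta$ are analytic for $\operatorname{Im}k>0$ and continuous up to the real axis, except at $k=0$. Their values at real $k$ and $-k$ are complex conjugates.

We use (\ref{volterra}) at $x=1/|k|$, where (\ref{U}) also applies, and recall that $I_0(\kappa x)=J_0(kx)$. This gives, as $k\to0$ in the closed upper half-plane,
\begin{equation}
\psi\equiv\sqrt{\frac{\pi}{2\kappa}}\begin{pmatrix}u\\u'\end{pmatrix}_{\eta_1}
=U_*^{-1}\chi+O(|k|^\epsilon),\qquad
\chi=-\begin{pmatrix}\lambda\\1\end{pmatrix}.
\label{psi}
\end{equation}
For $k>0$ we also have exactly $\psi=U(\infty,k)^{-1}\chi$.

The solution $h=1$ at $k=0$ shows that the first column of $U_*^{-1}$ is $(\xi(\eta_1),b)$, with $b=\xi'(\eta_1)>0$. Its second row can then be written as $b\,(1,\ln(k/k_c)-L)$, which defines a constant $k_c>0$. Since $\alpha e^{-ik\eta}$ and $\beta e^{ik\eta}$ equal $\frac12(u\pm u'/\kappa)$, we obtain
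\begin{equation}
-\alpha,\ \beta=\frac b{\sqrt{2\pi\kappa}}\left[\ln\frac\kappa{k_c}+O(|k|^\epsilon)\right],
\qquad
\lim_{k\to0}\frac{u'(\eta_1)}{u(\eta_1)}=W(\eta_1).
\label{small}
\end{equation}

We also need that $\alpha$ and $1/\alpha$ are bounded for $\operatorname{Im}k\ge0$, $|k|\ge k_0$, for any $k_0>0$. For the vacuum mode put $A_{1,2}=\frac12e^{ik\eta}(q\pm iy/k)$. Then
\[
A_1'=WA_2,\qquad A_2'=WA_1+2ikA_2,
\]
and $(A_1,A_2)\to(1,0)$ in the far past. In the radiation era $\alpha=A_1+iW(A_1+A_2)/(2k)$. The quantity $|A_1|^2-|A_2|^2$ has derivative $4\operatorname{Im}k\,|A_2|^2\ge0$, so $|A_1|\ge1$, and letting $\eta\to\infty$ gives $|\alpha|\ge1$. For the upper bound, (\ref{volterra}) bounds $A_{1,2}$ at $x=\max(x_0,1/k_0)$. From there to $\eta_1$, the logarithmic derivative of $|A_1|^2+|A_2|^2$ is at most $2|W|$.

\subsubsection{Comparing two histories}

For $k>0$ and $G=\operatorname{diag}(k^2,1)$, the definitions give
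\begin{equation}
\psi^\dagger G\psi=\pi k\,(2n+1),\qquad \psi^TG\psi=2\pi ik\,\alpha\beta .
\label{forms}
\end{equation}
The two histories are related by $\tilde\psi=T\psi$, with the real matrix
\begin{equation}
T(k)=\tilde U^{-1}U\big|_{x=\infty}
=\tilde U^{-1}U\big|_{x_0}+\int_{x_0}^\infty\Delta\;\tilde U^{-1}BU\,dx .
\label{T}
\end{equation}
The first term on the right is entire in $k^2$. Two observations will allow us to expand the integral and use the result.

(i) Let $E(x,k)$ be even and analytic in $|k|\le1/x$, real for real $k$, and uniformly $O(x^{-1-\theta})$ there, where $\theta>0$ is not an even integer. Then $\int_{x_0}^{1/k}E\,dx$ is a real polynomial in $k^2$ plus $O(k^\theta)$.

Indeed, by Cauchy's estimate the coefficient of $k^{2j}$ in $E$ is $O(x^{2j-1-\theta})$. For $2j<\theta$, extending the integral of this term to infinity costs $O(k^\theta)$. Let $2J$ be the first even integer above $\theta$. By the maximum principle the remainder is $O((kx)^{2J}x^{-1-\theta})$, and its integral is also $O(k^\theta)$.

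(ii) Let $D(k)=\sum_jD_jk^{2j}$ be a polynomial with real symmetric matrix coefficients. If $\psi^\dagger D\psi=O(k^\theta)$ up to powers of $\ln k$, then $D_j=0$ for $2j<\theta$.

Otherwise take the first nonzero $D_j$, divide by $k^{2j}$, and put $M=(U_*^{-1})^TD_jU_*^{-1}$. By (\ref{psi}),
\[
\chi^\dagger M\chi=M_{11}(L^2+\pi^2/4)+2M_{12}L+M_{22}\to0\qquad(L\to-\infty).
\]
This forces $M=0$, a contradiction. It is here that the logarithm does its work: it separates the three entries of $M$.

\subsubsection{Power-law differences}

Assume (\ref{power}), and subtract $c\,x^{-1-\delta}\tilde U_*^{-1}BU_*$ from the integrand of (\ref{T}). By (\ref{U}), what remains is $O\big(x^{-1-\delta}(x^{-\epsilon}+|k|^\epsilon)\ln^2x\big)$ in $\mathcal D$. Its integral over $x>1/k$ is $O(k^{\delta+\epsilon})$, and (i) applies to the range $x<1/k$ with $\theta=\delta+\epsilon$.

In the subtracted term we use the variable $s=kx$. At fixed $s$, the matrix $B$ is a polynomial in $L$. Its expansion at small $s$ consists of the powers $s^{2j}$ multiplied by polynomials in $\ln x$. Each term with $2j\neq\delta$ can be integrated from $x=0$ by analytic continuation in $\delta$. Extending these terms to the range $0<x<x_0$ adds only a real entire function of $k^2$. If $\delta$ is even, we keep the lower limit $s=kx_0$ for the single term with $2j=\delta$. With this understanding $\hat B=\int_0^\infty s^{-1-\delta}B\,ds$ is a polynomial in $L$, and
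\begin{equation}
T=T_0(k^2)+c\,k^\delta\,\tilde U_*^{-1}\hat B\,U_*+O(k^{\delta+\epsilon}).
\label{Texp}
\end{equation}
Here $T_0$ is a real polynomial with $T_0(0)=\tilde U_*^{-1}U_*$.

Put $\ell=\ln(k/\tilde k_c)$. The second row of $\tilde U_*^{-1}$ applied to $(Z,-J_0)^T$ gives $\tilde b\,(\frac\pi2Y_0-\ell J_0)$, while $(J_0,Z)\chi=K_0(-is)$. The second component of $T_0\psi$ is $-\tilde b\,(\ell-i\pi/2)+O(k^\epsilon)$. Substituting (\ref{Texp}) into (\ref{forms}), we obtain
\begin{equation}
2\pi k\,(\tilde n-n)=\psi^\dagger D\psi+2c\,\tilde b^2k^\delta F(\ell)+O(k^{\delta+\epsilon}),
\label{difference}
\end{equation}
where $D=T_0^TGT_0-G$, and $F$ is the polynomial
\begin{equation}
F(\ell)=\operatorname{Re}\left\{\Big(\ell+\frac{i\pi}2\Big)\int_0^\infty s^{-\delta}
\frac d{ds}\Big[\Big(\ell J_0(s)-\frac\pi2Y_0(s)\Big)K_0(-is)\Big]ds\right\}.
\label{F}
\end{equation}
Suppose that $\tilde n=n$ near $k=0$. By (ii), all coefficients $D_j$ with $2j<\delta$ vanish.

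If $\delta$ is not even, (\ref{difference}) now requires $F\equiv0$. We compute the coefficient of $\ell^2$ in $F$. We integrate by parts, and use $\operatorname{Re}K_0(-is)=-\frac\pi2Y_0(s)$ and the Mellin transform \cite{tables}
\[
\int_0^\infty s^{\mu-1}J_0(s)Y_0(s)\,ds
=-\frac{\Gamma(\mu/2)^2}{2\sqrt\pi\;\Gamma(1-\frac\mu2)\,\Gamma(\frac{1+\mu}2)},
\qquad 0<\operatorname{Re}\mu<1,
\]
continued to $\mu=-\delta$. The coefficient is
\begin{equation}
\frac{\sqrt\pi\,\delta\;\Gamma(-\delta/2)^2}{4\,\Gamma(1+\frac\delta2)\,\Gamma(\frac{1-\delta}2)} .
\label{coefficient}
\end{equation}
It vanishes only when $\delta$ is an odd integer, so we have a contradiction.

If $\delta$ is even, the term $D_{\delta/2}$ contributes at the same order, so (\ref{difference}) requires only that $F$ be at most quadratic. The coefficient of $s^\delta$ in the square bracket of (\ref{F}) is $j_\delta(\ln s-\ell)\ln s$, plus terms of degree at most one in $(\ln s,\ell)$. Here $j_\delta$ is the coefficient of $s^\delta$ in $J_0^2$. It is nonzero because all contributions to it have the same sign. This term is integrated from $\ln s=\ell+O(1)$, and gives
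\[
\delta\,j_\delta\int_\ell^0t\,(t-\ell)\,dt+O(\ell^2)=\tfrac16\,\delta\,j_\delta\,\ell^3+O(\ell^2).
\]
The rest of the integral is linear in $\ell$. Thus $F$ has degree four, which is again a contradiction.

\subsubsection{Differences beyond all orders}

It remains to treat a $\Delta$ that decays faster than every power. By (i), for arbitrarily large $\theta$ we have $T=T_0(k^2)+O(k^\theta)$ with a real polynomial $T_0$. Equality of the spectra and (ii) then give $T^TGT-G=O(k^\theta)$. The same matrix controls the second form in (\ref{forms}). Using (\ref{small}), we conclude that
\begin{equation}
\varphi(k)\equiv\frac{\tilde\alpha\tilde\beta}{\alpha\beta}=1+O(k^\theta)
\quad\text{as }k\to0^+,\text{ for every }\theta .
\label{flat}
\end{equation}

By (\ref{small}), $\varphi$ and $1/\varphi$ are analytic and bounded in a small upper half-disc around $k=0$. On its punctured diameter $|\varphi|=1$, because $|\alpha\beta|^2=n(1+n)$. Schwarz reflection extends $\varphi$ to a bounded analytic function in the punctured disc, so the singularity at the origin is removable. Equation (\ref{flat}) now implies $\varphi\equiv1$. Hence $\tilde\alpha\tilde\beta=\alpha\beta$ in the whole upper half-plane and on its boundary. In particular, $\tilde n=n$ at all frequencies.

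The ratio $\tilde\alpha/\alpha$ and its inverse are bounded and analytic in the upper half-plane, and the ratio has modulus one on the real axis. By reflection and Liouville's theorem it is a constant of modulus one. Its limit at $k=0$ is $\tilde b/b>0$, so the constant is one. Therefore $\tilde\alpha=\alpha$ and $\tilde\beta=\beta$, and the two vacuum modes coincide in the radiation era.

The limit in (\ref{small}) gives $\tilde W(\eta_1)=W(\eta_1)$, so the histories agree after $\eta_1$. It also follows that the Weyl functions $u'/u-W(\eta_1)$ of $(-\infty,\eta_1]$ agree, so the histories agree before $\eta_1$. This completes the proof.

\subsubsection{Application to $\alpha'$ and loop corrections}

In the isotropic four-dimensional dilaton-driven phase $a\propto(-t)^{-1/\sqrt3}$, and the two expansion parameters scale as
\[
\alpha'H^2\propto x^{-(3-\sqrt3)},\qquad g^2\propto x^{-\sqrt3}.
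\]
A pump field with an asymptotic expansion in these parameters has, for a suitable origin of time,
\begin{equation}
W\sim\frac1{2\eta}\sum_{m,l\ge0}C_{ml}\;x^{-3m-(l-m)\sqrt3},\qquad C_{00}=1.
\label{series}
\end{equation}
The difference of two such histories either has a leading power or decays faster than every power. Since $\sqrt3$ is irrational, an exponent in (\ref{series}) is an odd integer only if $l=m$ and $m$ is odd. At tree level, where $l=0$, this never happens.

In summary, among histories whose early pump field has a tree-level $\alpha'$ expansion, the spectrum below any fixed frequency determines the entire history. The coefficients of the expansion need not be known, and the series need not converge. With loop corrections of the form (\ref{series}), the same holds once the coefficients $C_{mm}$ with odd $m$ are specified.

\section{Histories that share a spectrum}

I now show that de Sitter inflation and the order $\delta=3$ are true exceptions. The construction is the classical Darboux--B\"acklund transformation \cite{darboux}, which changes the phase of $\beta$ and not its modulus, as do the deformations of \cite{sf,as}.

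Take a constant $\omega>0$ and a function $\sigma(\eta)$ that tends to zero, with its derivative, at both ends. Define
\begin{equation}
W=\omega\sinh\sigma-\tfrac12\sigma',\qquad
\tilde W=\omega\sinh\sigma+\tfrac12\sigma',
\label{backlund}
\end{equation}
so that $\tilde\xi=e^\sigma\xi$. Substitution shows that
\[
\tilde q=\omega e^\sigma q+y,\qquad \tilde y=-k^2q+\omega e^{-\sigma}y
\]
maps solutions of (\ref{system}) for $W$ to solutions for $\tilde W$. At both ends it multiplies $e^{\mp ik\eta}$ by $\omega\mp ik$. Hence
\begin{equation}
\tilde\alpha=\alpha,\qquad\tilde\beta=\frac{\omega+ik}{\omega-ik}\,\beta,\qquad\tilde n=n .
\end{equation}
At late times we take $e^\sigma=1+1/(\omega\tau)$, with $\tau=\eta-\eta_r$. Then $W=1/\tau$ and $\tilde W=1/(\tau+1/\omega)$, so both histories end in radiation domination.

For the first example, take $e^\sigma=\omega x/(\omega x-1)$ at early times. Then $W=1/x$ and $\tilde W=1/(x-1/\omega)$, so both histories begin in exact de Sitter space. Join the two ends by any $\sigma$ that is smooth except for a jump of its third derivative at one time. Both $W$ and $\tilde W$ fail to be smooth at that time and at no other. Since they are unequal, they cannot be related by a time translation. Different exits from de Sitter inflation can therefore give identical spectra at all frequencies. This agrees with (\ref{phase}), which carries no information about $\alpha\beta$ when $p=-1$.

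For the second example, let $W$ be any history with an exact dilaton-driven phase. Let $h_0$ be the solution at $k=i\omega$ that equals $e^{-\omega\tau}/\tau$ at late times. Since $(\xi^2h_0')'=\omega^2\xi^2h_0$, it is positive and decreasing for all $\eta$. We may therefore put $e^\sigma=-h_0'/(\omega h_0)$. The equation for $h_0$ then becomes the first relation in (\ref{backlund}), and $\sigma$ has the required late-time form. At early times $h_0$ increases with $x$, so it contains $I_0(\omega x)$, and $e^\sigma=I_1(\omega x)/I_0(\omega x)$ up to exponentially small terms. The expansion
\[
\frac{I_1(s)}{I_0(s)}=1-\frac1{2s}-\frac1{8s^2}-\frac1{8s^3}+O(s^{-4}),
\]
which may be differentiated, gives
\begin{equation}
\tilde\xi=\sqrt{x-1/\omega}\;\left[1-\frac1{16\,\omega^3x^3}+O(x^{-4})\right].
\end{equation}
After a shift of its time origin, $\tilde W$ differs from $W$ as in (\ref{power}), with $\delta=3$ and $c=-3/(16\omega^3)$. Yet it has the same spectrum. The zero of (\ref{coefficient}) at $\delta=3$ thus reflects a real degeneracy, while the zero at $\delta=1$ corresponds to time translation.

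\section{Detecting the string phase}

A real measurement has finite accuracy. Far below the end of the dilaton-driven branch it is sensitive mainly to the two constants $b$ and $k_c$ in (\ref{low}). To leading order the local slope is
\begin{equation}
\frac{d\ln\Omega_{\rm GW}}{d\ln f}\simeq3-\frac{2\ln(k_c/k)}{\ln^2(k_c/k)+\pi^2/4}.
\end{equation}
The slope measures $k_c$, and the amplitude then measures $b$. This already separates a model with $z_S^3(g_S/g_1)^2\gg1$ from its dual, for which $\Lambda$ is very large and the slope is very close to three.

Finitely many measurements also suffice, in principle, to locate the whole history to a prescribed accuracy. Fix $\eta_S$, $\eta_1$ and a frequency band. Consider histories with an exact dilaton-driven phase, with a common bound on $|W|$ and on its total variation in $[\eta_S,\eta_1]$, and with $k_1=W(\eta_1)$ in a compact range of positive values. By Helly's theorem this family is compact for the distance $\int_{\eta_S}^{\eta_1}|W-\tilde W|\,d\eta+|\ln(k_1/\tilde k_1)|$. By Gronwall's inequality each $n(k)$ is continuous on it. By Sec.~\ref{sec:exact}, every pair of histories at distance at least $d>0$ is distinguished by some frequency in the band. These pairs form a compact set, so finitely many frequencies, measured with some nonzero tolerance, distinguish all of them.

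This argument gives no estimate of the tolerance. Analytic continuation is badly conditioned, and I do not claim that planned detectors can carry out the full reconstruction. The results also assume vacuum initial conditions and the linear equation (\ref{system}), and they determine the pump field, not the scale factor and the coupling separately. Under these assumptions, what limits our knowledge of the pump field in the string phase is the accuracy of the measured energy spectrum, and no measurement of phases is needed.

\end{document}
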